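\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\mathbf{R}_{\mathrm{an}}}
\newcommand{\Rexp}{\mathbf{R}_{\mathrm{an,exp}}}
\newcommand{\head}[1]{\bigskip\bigskip\begin{center}{\bf\large #1}\end{center}\bigskip}
\newcommand{\pt}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\Box$}

\begin{document}

\begin{center}
{\bf\Large Finiteness of Subharmonic Configurations and\\[1ex]
Existence of Algebraic Cauchy Transforms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\centerline{\bf Abstract}
\begin{quote}
A subharmonic function in $\R^n$ whose gradient agrees almost everywhere with one of finitely many harmonic gradients is shown to be locally piecewise harmonic, with a bound for the number of pieces that does not depend on the function. Nothing is assumed about the support of its Laplacian. The result extends to subsolutions of elliptic equations and to multi-valued gradients. It follows that a positive measure whose Cauchy transform is algebraic almost everywhere is supported by points and analytic arcs, whose number is bounded in terms of the degree. We also prove the conjecture of B\o gvad and Shapiro that such a measure exists for every positive branch of a balanced equation.
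\end{quote}

\head{Introduction}

\noindent
Let $\Omega$ be an open subset of $\R^n$ and let $V$ be subharmonic in $\Omega$. We always take $V$ upper semi-continuous and locally integrable, so that $\nabla V\in L^1_{\mathrm{loc}}$ and $\Delta V$ is a non-negative measure. Given functions $H_1,\ldots,H_k$ in $\Omega$, consider the condition
\[
\nabla V(x)\in\{\nabla H_1(x),\ldots,\nabla H_k(x)\}\quad\text{for almost every }x\in\Omega.\tag{*}
\]
The maximum of $k$ harmonic functions satisfies (*). There are usually other solutions, and the constant $V-H_i$ may change from one region to the next. Say that $V$ is a \emph{selection} of a family of functions if at every point it equals one of them. The basic question is whether every solution of (*) is locally a selection of finitely many functions $H_i+c$.

\medskip\noindent
The earlier answers concern the plane. Bergkvist and Rullg\aa rd \cite{BR} treated linear $H_i$, and Borcea and B\o gvad \cite{BB} treated harmonic $H_i$ near points where the gradients are in general position. Bj\"ork, Borcea and B\o gvad \cite[Theorem 1]{BBB} allowed arbitrary harmonic $H_i$, but assumed that $\supp\Delta V$ is a null set. They also asked about several complex variables and other elliptic operators \cite[\S\S5.3--5.4]{BBB}. The null set hypothesis is a real obstacle in applications, where $V$ is a limit about whose Riesz measure little is known.

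\medskip\noindent
Our first theorem removes this hypothesis, holds in every dimension and bounds the number of pieces uniformly. It uses subharmonicity only through the absence of \emph{ridge points}, a pointwise condition defined in \S1.1 and shared by subsolutions of other elliptic equations. A function $V$ is \emph{locally semiconvex} if near each point $V+M|x|^2/2$ is convex for some $M$.

\pt{Theorem 1.}
\emph{Let $H_1,\ldots,H_k$ be real analytic in $\Omega\subset\R^n$ and let $\Omega_0$ be a relatively compact open subset. There is an integer $N=N(H_1,\ldots,H_k,\Omega_0)$ with the following property. Suppose that $V$ satisfies {\rm(*)} and is subharmonic or, more generally, locally Lipschitz without ridge points. Then $V$ is locally semiconvex, and $V|_{\Omega_0}$ is a selection of at most $N$ functions $H_i+c$.}

\emph{If the $H_i$ are harmonic, then $\Omega_0\cap\supp\Delta V$ lies in a nowhere dense real analytic set, and $V$ equals one of these $N$ functions in each component of $\Omega_0\setminus\supp\Delta V$.}

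\medskip\noindent
The case where $\partial V/\partial z$ agrees almost everywhere with one of the holomorphic functions $g_1,\ldots,g_k$ is covered by taking $H_i=2\operatorname{Re}\int g_i\,dz$ in a simply connected domain. The proof has two independent parts. In \S1 we obtain semiconvexity by a contact set argument. In \S2 we deduce finiteness by an induction on the dimension, carried out in an o-minimal structure.

\medskip\noindent
Next let $\mu$ be a compactly supported positive measure in $\C$, with Cauchy transform $\hat\mu(z)=\int(z-\zeta)^{-1}d\mu(\zeta)$. Suppose that for some polynomial $P\neq0$
\[
P(z,\hat\mu(z))=0\quad\text{for almost every }z\in\C.\tag{**}
\]
When $\supp\mu$ is a null set, it consists of finitely many analytic arcs and points by \cite[Theorem 2]{BBB}. Special equations have been handled without that assumption; see \cite{BR,BBS} and, for the quadratic equations of critical measures, \cite{MFR}. For general $P$, Shapiro \cite[Theorem B and \S6]{Sh} recently proved that $\mu$ has linear growth away from the poles of the algebraic function, and posed the removal of the null set hypothesis as an open question. We answer it and add a uniform bound.

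\pt{Theorem 2.}
\emph{For every $d$ there is an integer $N(d)$ such that, if {\rm(**)} holds with $\deg P\le d$, then $\supp\mu$ is a semianalytic set which is the disjoint union of at most $N(d)$ points and open real analytic arcs. On each arc
\[
d\mu=\frac1{2\pi}\,|\alpha_+-\alpha_-|\,ds,
\]
where $\alpha_\pm$ are the roots of $P(z,\cdot)$ with which $\hat\mu$ agrees on the two sides.}

\medskip\noindent
This is deduced in \S4 from a result on multi-valued gradients in $\R^n$.

\medskip\noindent
Our last theorem concerns existence. Following B\o gvad and Shapiro \cite{BS}, call $P=\sum a_{ij}z^jy^i$ \emph{balanced} if $a_{ij}=0$ for $j>i$ and some $a_{ii}$ is non-zero. A \emph{positive branch} is a solution of $P(z,f(z))=0$ which is holomorphic at infinity, with $f(z)=t/z+O(z^{-2})$ and $t>0$.

\pt{Theorem 3.}
\emph{Let $P$ be irreducible and balanced, and let $f$ be any positive branch. There is a compactly supported positive measure $\mu$ which satisfies {\rm(**)} and has $\hat\mu=f$ near infinity.}

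\medskip\noindent
By Theorem 2 this $\mu$ is a positive mother body measure for $f$ in the sense of \cite{BS}, which proves \cite[Conjecture 1]{BS}. The conjecture was known when $P$ has a diagonal monomial dominating all others and satisfies further non-degeneracy conditions \cite{BBS,BS}, and for some explicit families \cite{Sh}. Theorem 3 is proved in \S5. In \S6 we show that the hypotheses of Theorems 1 and 2 are needed, and say what remains open.

\head{1. A Key Lemma}

\noindent{\bf 1.1. Ridge points.}
We call $y$ a \emph{ridge point} of $V$ if there are a vector $p$, a unit vector $e$ and a constant $C$ such that, for every $s>0$,
\[
V(y+w)\le V(y)+p\cdot w+C|w|^2-s(e\cdot w)^2+o(|w|^2),\qquad w\to0.
\]
The model is $V=-|x_1|$ at a point of $\{x_1=0\}$. A finite subharmonic function has no ridge points, since for $s>nC$ the inequality contradicts the sub-mean value property. Nor has a viscosity subsolution of
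\[
\sum a_{\alpha\beta}(x)\,\partial_\alpha\partial_\beta V+b(x,V,\nabla V)=0
\]
with $(a_{\alpha\beta}(x))$ positive definite at each point, or of a uniformly elliptic non-linear equation. Indeed, at a ridge point the polynomial above, with $C+1$ in place of $C$, touches $V$ from above, and for large $s$ it violates the subsolution inequality.

A subharmonic function with locally bounded gradient is locally Lipschitz, because it is the pointwise limit of its mollifications. So the second hypothesis of Theorem 1 does include the first. Semiconvex functions clearly have no ridge points, so the condition in the next lemma is necessary as well as sufficient.

\pt{1.2. Key Lemma.}
\emph{Let $g_1,\ldots,g_k$ be $C^1$ vector fields in an open ball $B\subset\R^n$ with $\|Dg_i\|\le M$. Let $V$ be Lipschitz in $B$, without ridge points, and assume that $\nabla V\in\{g_1,\ldots,g_k\}$ almost everywhere. Then $V+M|x|^2/2$ is convex in $B$.}

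\pt{Remark.}
The tools below, sup-convolution and the area formula on a contact set, are standard in the theory of viscosity solutions; see \cite{CIL,CC}. We use Alexandrov's theorem in the following form \cite{AA}. At almost every point a convex function has a second order Taylor expansion, and its gradient, restricted to the set where it exists, is differentiable with the same symmetric matrix as derivative. This matrix is the density of the absolutely continuous part of the distributional Hessian. The singular part is positive semidefinite.

\medskip\noindent\emph{Proof of Lemma 1.2.}
Let $L$ be a Lipschitz constant of $V$ and $B'$ a smaller concentric ball. Take $\epsilon>0$ with $\epsilon M<1$ and $2L\epsilon<\operatorname{dist}(B',\partial B)$, and set
\[
V_\epsilon(x)=\sup_{y\in B}\Bigl\{V(y)-\frac{|y-x|^2}{2\epsilon}\Bigr\},\qquad x\in B'.
\]
Only points with $|y-x|\le2L\epsilon$ compete, so the supremum is attained, and $0\le V_\epsilon-V\le L^2\epsilon/2$. The function $V_\epsilon+|x|^2/2\epsilon$ is a supremum of affine functions, hence convex. Let $A\subset B'$ be a Borel set of full measure on which the conclusion of Alexandrov's theorem holds for it.

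Fix $x\in A$, and let $p$ and $X$ be the gradient and the Hessian of $V_\epsilon$ at $x$. If $y$ is a maximizer, then $V(y)-|y-\cdot|^2/2\epsilon$ touches $V_\epsilon$ from below at $x$. Hence
\[
y=T(x):=x+\epsilon\nabla V_\epsilon(x).
\]
Insert the Taylor expansion of $V_\epsilon$ in the inequality $V(y+w)\le V_\epsilon(x+v)+|y+w-x-v|^2/2\epsilon$. This gives
\[
V(y+w)\le V(y)+p\cdot w+\tfrac12Xv\cdot v+\frac{|w-v|^2}{2\epsilon}+o(|v|^2).\tag{1}
\]
Suppose that $Xe=-e/\epsilon$ for a unit vector $e$. With $v=s(e\cdot w)e$ we obtain
\[
V(y+w)\le V(y)+p\cdot w+\frac{|w|^2-2s(e\cdot w)^2}{2\epsilon}+o(|w|^2)
\]
for every $s>0$, so that $y$ is a ridge point. This is excluded. Thus $DT=I+\epsilon X$ is invertible at every point of $A$.

Since $T$ is differentiable on $A$, this set is a countable union of measurable sets on which $T$ is Lipschitz. If $Z$ is a Borel null set, the area formula shows that the integral of $|\det DT|$ over $A\cap T^{-1}(Z)$ vanishes. So $A\cap T^{-1}(Z)$ is a null set. Choose $Z$ so that outside it $V$ is differentiable with gradient in $\{g_1,\ldots,g_k\}$. If $y=T(x)\notin Z$, then (1) with $v=0$ gives $\nabla V(y)=p$. Therefore the sets
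\[
A_i=\{x\in A:\nabla V_\epsilon(x)=g_i(T(x))\}
\]
cover almost all of $B'$. At a density point of $A_i$ we may differentiate this identity:
\[
X=Dg_i(T(x))\,(I+\epsilon X).
\]
It follows that $\|X\|\le M/(1-\epsilon M)$ almost everywhere. The singular part of $D^2V_\epsilon$ is non-negative, so $D^2V_\epsilon\ge-M(1-\epsilon M)^{-1}I$ as a distribution. Now let $\epsilon\to0$.\epf

\medskip\noindent
Applying Alexandrov's theorem to $V$ itself and differentiating at density points, we get:

\pt{1.3. Corollary.}
\emph{In the situation of Lemma 1.2, the singular part of $D^2V$ is positive semidefinite, and the density of its absolutely continuous part equals $Dg_i$ almost everywhere on $\{\nabla V=g_i\}$. In particular $Dg_i$ is symmetric almost everywhere on that set.}

\head{2. Semiconvex Configurations: A Finiteness Theorem}

\noindent
Let $H=(H_1,\ldots,H_k)$ be a tuple of $C^2$ functions in an open set $U\subset\R^n$. We say that $V$ is \emph{adapted} to $H$ if it is locally semiconvex in $U$ and satisfies (*) there. No assumption is made at the boundary of $U$.

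\pt{2.1. Active indices.}
Let $V$ be adapted to $H$. Denote by $I(x)$ the set of $i$ such that $\{\nabla V=\nabla H_i\}$ has positive measure in every neighborhood of $x$. Near $x$, condition (*) holds with the indices in $I(x)$ alone. In particular, if $I(x)=\{i\}$ then $V-H_i$ is constant near $x$. We claim that
\[
V(x+v)=V(x)+\max_{i\in I(x)}\nabla H_i(x)\cdot v+o(|v|).\tag{2}
\]
The upper bound follows by integrating $\nabla V$ along segments parallel to $v$. For the lower bound, semiconvexity gives
\[
V(x'+v)\ge V(x')+\nabla V(x')\cdot v-C|v|^2
\]
at the points of differentiability $x'$ near $x$, and we let $x'\to x$ within $\{\nabla V=\nabla H_i\}$.

\pt{2.2. Lemma.}
\emph{If $V$ is adapted to $H$ and $\psi$ is a $C^2$ map from an open subset of $\R^d$ into $U$, then $V\circ\psi$ is adapted to $H\circ\psi$.}

\pf
Locally $V$ is a supremum of functions that are uniformly bounded in $C^2$. The same is then true of $V\circ\psi$, which is therefore locally semiconvex. By (2), its directional derivative at $\xi$ is the maximum of the linear forms $d(H_i\circ\psi)(\xi)$, $i\in I(\psi(\xi))$. At a point of differentiability this maximum is linear, so it equals each of these forms.\epf

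\medskip\noindent
Write $x=(x',t)$ with $t=x_n$, and call the $t$-direction vertical.

\pt{2.3. Lemma.}
\emph{Suppose that $V$ is adapted to $H$ and $\partial_tH_1<\cdots<\partial_tH_k$ in $U$. Then every open vertical segment in $U$ is divided by at most $k-1$ points into intervals on each of which some $V-H_i$ is constant. The index $i$ increases from each interval to the one above it.}

\pf
By (2), the left and right derivatives of $t\mapsto V(x',t)$ are $\partial_tH_{a(t)}$ and $\partial_tH_{b(t)}$, where $a(t)=\min I(x',t)$ and $b(t)=\max I(x',t)$. For a semiconvex function of one variable, both one-sided derivatives tend to the right derivative at $t_0$ as $t\downarrow t_0$, and to the left derivative as $t\uparrow t_0$. Hence $a(t)=b(t)=b(t_0)$ just above $t_0$, and $a(t)=b(t)=a(t_0)$ just below. So the points with $a<b$ are isolated, the index is constant between them, and it increases at each of them.\epf

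\pt{2.4. Tame collections.}
Fix an o-minimal structure on the real field; see \cite{vdD,DM}. We shall need only $\Ran$, whose definable sets are the globally subanalytic ones, and its expansion $\Rexp$ by the exponential function.

Call a collection of subsets of $\R^m$ \emph{tame} if there is one definable set $Z\subset\R^p\times\R^m$ such that every member is a fibre $Z_s$. Not every fibre has to be a member. A collection of functions, possibly with different domains, is tame if their graphs form a tame collection. We use two standard facts.

\smallskip\noindent
(T1) Finite unions of tame collections are tame. A set defined by a fixed first order formula from real parameters and a bounded number of members of tame collections ranges over a tame collection.

\smallskip\noindent
(T2) The members of a tame collection can be partitioned into a bounded number of $C^2$ cells, which again form a tame collection. In $\Ran$ and $\Rexp$ the cells can be taken analytic, and definable functions are analytic on the cells of a suitable decomposition.

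\smallskip\noindent
Statement (T2) is the cell decomposition theorem applied to $Z$. A cell of dimension $d$ is parametrized by an open subset of $\R^d$, through the inverse of a coordinate projection. An open cell has the form
\[
\{(x',t):x'\in B,\ f(x')<t<g(x')\},
\]
with $f,g$ continuous or infinite, and the other cells are nowhere dense null sets. It follows from (T2) that the members of a tame collection have a bounded number of connected components, and that these components form a tame collection. In particular, countable members are finite and have bounded cardinality.

\pt{2.5. Theorem.}
\emph{Let $\mathcal H$ be a tame collection of $C^2$ functions on open subsets of $\R^n$, and fix $k$. There is an integer $N$ such that every function $V$ adapted to a $k$-tuple $H$ of members of $\mathcal H$ with a common domain is a selection of at most $N$ functions $H_i+c$. Moreover, these functions $V$ form a tame collection.}

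\pf
We use induction on $n$, the case $n=0$ being trivial. The words \emph{tame} and \emph{bounded} refer to the collection obtained as $H$, $V$ and any auxiliary data vary. Let $U$ be the domain of $H$. By (T2), Lemma 2.2 and the induction hypothesis,
\[
\text{if $Y\subset U$ is tame and $\dim Y<n$, then $V|_Y$ is tame.}\tag{3}
\]

\noindent\emph{Step 1: slabs.}
Let $W\subset U$ be an open set in which $V$ is adapted to a subtuple, renumbered $H_1,\ldots,H_m$, with $\partial_tH_1<\cdots<\partial_tH_m$. Let $f\le g$ be tame real-valued functions on a set $B\subset\R^{n-1}$, not necessarily continuous, such that
\[
S=\{(x',t):x'\in B,\ f(x')\le t\le g(x')\}\subset W.
\]
We claim that $V|_S$ is tame. Suppose that only indices in $[a,b]$ occur, in the sense of Lemma 2.3, on the open vertical segments between $f$ and $g$. We argue by induction on $b-a$. Set
\[
\begin{aligned}
L(x',t)&=H_a(x',t)+(V-H_a)(x',f(x')),\\
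R(x',t)&=H_b(x',t)+(V-H_b)(x',g(x')).
\end{aligned}
\]
These functions are tame by (3), applied to the graphs of $f$ and $g$. If $a=b$, then $V=L$ on $S$.

Let $a<b$. On each segment $V-L$ is non-decreasing and vanishes at the bottom, while $V-R$ is non-increasing and vanishes at the top. So $V\ge\max(L,R)$. The function $R-L$ is strictly increasing in $t$, is $\le0$ at the bottom and is $\ge0$ at the top. It has a unique zero $h(x')\in[f(x'),g(x')]$, and $h$ is tame by (T1).

If the index $b$ occurs at height $t$, then by Lemma 2.3 it persists up to the top. Hence $R=V\ge L$ at height $t$, that is, $t\ge h(x')$. Likewise $a$ can occur only where $t\le h(x')$. Thus only indices in $[a,b-1]$ occur between $f$ and $h$, and only indices in $[a+1,b]$ occur between $h$ and $g$. The induction hypothesis applies to both slabs and proves the claim.

\medskip\noindent\emph{Step 2: open cells.}
Call $(i,c)$ a \emph{piece} of $V$ in an open set if $V=H_i+c$ on some non-empty open subset of it. There are at most countably many pieces, since for fixed $i$ different constants give disjoint open sets. So if the restriction of $V$ to the open set is tame, the number of pieces is bounded, by (T1) and (T2).

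Now let $W=\{x'\in B,\ f<t<g\}$ be a tame open cell with the ordering property of Step 1. For $\epsilon>0$ consider the slab
\[
S_\epsilon=\{(x',t):x'\in B,\ \max(f+\epsilon,-1/\epsilon)\le t\le\min(g-\epsilon,1/\epsilon)\}.
\]
Here $\epsilon$ is just one more real parameter. By Step 1, the number of pieces in the interior of $S_\epsilon$ has a bound independent of $\epsilon$. These interiors increase to $W$ as $\epsilon\downarrow0$, so the same bound holds in $W$.

The gradients of the subtuple are distinct in $W$. By (2), exactly one of its indices is active at each point of differentiability of $V$. So $V$ coincides with one of its pieces near almost every point of $W$.

\medskip\noindent\emph{Step 3: covering $U$.}
Fix a finite set $E$ of more than $(n-1)\binom k2$ non-zero vectors, any $n$ of which are linearly independent. For every $x\in U$, some $e\in E$ is orthogonal to none of the non-zero differences $\nabla H_i(x)-\nabla H_j(x)$. Thus $U$ is covered by a bounded number of tame sets of the following kind: for a fixed $e\in E$ and fixed indices $i_1,\ldots,i_m$, the set of $x$ such that
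\[
\{\nabla H_1(x),\ldots,\nabla H_k(x)\}=\{\nabla H_{i_1}(x),\ldots,\nabla H_{i_m}(x)\}
\]
and $\partial_eH_{i_1}(x)<\cdots<\partial_eH_{i_m}(x)$. Decompose each of these sets into cells, in orthonormal coordinates in which its vector $e$ is vertical. Step 2 applies to the open cells, and their union is dense in $U$. Hence $V$ has a bounded number $N$ of pieces $\varphi_\alpha=H_i+c$ in $U$, and agrees with one of them at each point of a dense set. By continuity, $V$ is a selection of the $\varphi_\alpha$.

\medskip\noindent\emph{Step 4: tameness.}
Let $\Gamma$ be the union of the boundaries in $U$ of the sets $\{\varphi_\alpha=\varphi_\beta\}$. It is tame, closed in $U$ and nowhere dense. On a component of $U\setminus\Gamma$, any two of the $\varphi_\alpha$ are either identical or nowhere equal. So the continuous function $V$ coincides there with a single $\varphi_\alpha$. The components are tame and bounded in number, and the graph of $V$ is the closure in $U\times\R$ of the union of its restrictions to them. By (T1), $V$ is tame.\epf

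\pt{Remark.}
Ordering the derivatives in one direction, and comparing $V$ with the curve on which the two extreme functions agree, are ideas from the proof of \cite[Proposition 3.1]{BBB}. The new point is the restriction principle (3), which lets the cut be repeated in any dimension.

\head{3. Piecewise Harmonic Functions: Proof of Theorem 1}

\noindent{\bf 3.1. Proof of Theorem 1.}
Cover $\overline{\Omega}_0$ by finitely many open balls with closures in $\Omega$. On each of them the $H_i$ are definable in $\Ran$, and $V$ is adapted to $H$ by Lemma 1.2. Theorem 2.5 gives the bound $N$. It also shows that $V$ is subanalytic.

Let the $H_i$ be harmonic. In each component of $\Omega$, take the union of the zero sets of those differences of the $N$ functions that do not vanish identically. In $\Omega_0$ and outside this analytic set, $V$ is locally equal to one of the $N$ functions, hence harmonic. The last assertion follows by unique continuation.\epf

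\pt{3.2. The Riesz measure.}
Assume that the $H_i$ are harmonic. Decompose a small ball into analytic cells so that $V$ equals some $H_i+c$ on each open cell. Outside a subanalytic set $S'$ of dimension at most $n-2$, the union of the other cells is locally an analytic hypersurface, with $V=H_i+c$ on one side and $V=H_j+c'$ on the other. These two functions agree on the hypersurface, so the difference of their gradients is normal to it. Green's formula and the positivity of $\Delta V$ give
\[
\Delta V=|\nabla H_i-\nabla H_j|\,dS\tag{4}
\]
there. Since $V$ is Lipschitz, the mass of $\Delta V$ in a ball of radius $r$ is $O(r^{n-1})$. Hence $S'$ carries no mass, and (4) describes $\Delta V$ completely.

\pt{3.3. Other operators.}
Let $V$ be locally Lipschitz, without ridge points, and satisfy (*). By Corollary 1.3, if the $H_i$ are solutions of a linear elliptic equation with continuous coefficients and no zero order term, then $V$ is a subsolution. Together with \S1.1, this shows that the configurations of a given tuple are the same for all such equations that the tuple solves.

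In $\C^m$, if the $H_i$ are pluriharmonic, the same corollary shows that every subharmonic solution of (*) is plurisubharmonic. By Theorem 1 it is locally piecewise pluriharmonic.

\medskip\noindent
In this generality there is also a criterion for $V$ to be a maximum. In the plane, compare \cite[Corollary 1]{BB} and \cite[Theorems 1.5 and 1.7]{BBB}.

\pt{3.4. Proposition.}
\emph{Let $V$ be as in Theorem 1 and normalize $H_i(p)=V(p)$ at a point $p\in\Omega$. Then $V$ is a selection of the $H_i$, $i\in I(p)$, near $p$. Let $K$ be the convex hull of the vectors $a_i=\nabla H_i(p)$, $i\in I(p)$. If each $a_i$ is either an interior point of $K$, or a vertex different from the other $a_j$, then $V=\max_{i\in I(p)}H_i$ near $p$.}

\pf
Apply Theorem 1 near $p$ with the indices in $I(p)$. By continuity only the constant $c=0$ occurs close to $p$, which is the first assertion. It remains to show that $V\ge H_i$ near $p$ for each $i\in I(p)$. If $a_i$ is interior, this follows from (2).

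If $a_i$ is a vertex, choose $e$ with $a_i\cdot e>a_j\cdot e$ for the other $j\in I(p)$. Then $V-H_i$ is non-increasing in the direction $e$ in a ball about $p$. For small $\tau>0$, (2) gives $V>H_j$ at $p+\tau e$ for these $j$, so $V=H_i$ near $p+\tau e$. Hence $(V-H_i)(x)\ge(V-H_i)(x+\tau e)=0$ for $x$ near $p$.\epf

\head{4. Multi-valued Gradients: Proof of Theorem 2}

\noindent
Theorem 2.5 requires nothing at the boundary, so poles and branch points need no separate treatment. We do need to know that primitives depend tamely on parameters. This is supplied by a theorem of Comte, Lion and Rolin \cite{CLR}; see also \cite[Theorem 1.3]{CM}. If $F(s,t)$ is globally subanalytic and integrable in $t$ for every $s$, then $\int F(s,t)\,dt$ is a polynomial in globally subanalytic functions of $s$ and their logarithms. In particular it is definable in $\Rexp$.

\pt{4.1. Theorem.}
\emph{Let the open set $\Omega\subset\R^n$ and the set $\Lambda\subset\R^n\times\R^n$ range over collections that are tame in $\Ran$. Assume that the fibre $\Lambda_x$ is finite for almost every $x\in\Omega$. Consider all subharmonic functions $V$ in $\Omega$ with $\nabla V(x)\in\Lambda_x$ almost everywhere. Then the functions $e^V$, and the sets $\supp\Delta V$, form tame collections in $\Rexp$.}

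\pf
Take an analytic cell decomposition of $\R^{2n}$ compatible with $\Lambda$ and $\Omega\times\R^n$, uniformly in the parameters. Almost all of $\Omega$ is then covered by a bounded number of open cells $U$, over each of which $\Lambda$ is the union of a bounded number of graphs of analytic vector fields $g_i$. The cells and the fields are tame in $\Ran$.

By Lemma 1.2, $V$ is locally semiconvex in $U$. If $Dg_i$ is not symmetric everywhere in $U$, then by analyticity it is symmetric only on a null set. Corollary 1.3 shows that $\{\nabla V=g_i\}$ is then a null set, and we discard $g_i$.

An open cell is the image of $(-1,1)^n$ under an analytic diffeomorphism $\psi$, built one coordinate at a time from the functions that bound the cell. These maps are tame in $\Ran$. Each remaining field has a primitive $H_i$ in $U$, given by
\[
H_i(\psi(u))=\int_0^1g_i(\psi(tu))\cdot D\psi(tu)u\,dt.
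\]
By the integration theorem, the $H_i$ are tame in $\Rexp$. Since $V|_U$ is adapted to them, it is tame by Theorem 2.5.

The union $\Omega'$ of the open cells has full measure in $\Omega$. Upper semi-continuity and the sub-mean value property give
\[
V(x)=\limsup_{\Omega'\ni y\to x}V(y),\qquad x\in\Omega.
\]
Hence $e^V$ is tame. Finally, $x\notin\supp\Delta V$ means that near $x$ the function $V$ is of class $C^2$ with vanishing Laplacian, and this is a first order condition.\epf

\medskip\noindent
Taking the coefficients of polynomials as parameters and using (T2), we obtain:

\pt{4.2. Corollary.}
\emph{Let $V$ be subharmonic in $\R^n$. Assume that $P_\nu(x,\partial V/\partial x_\nu)=0$ almost everywhere for $1\le\nu\le n$, where the $P_\nu$ are non-zero real polynomials of degree at most $d$. Then $\R^n$ has a partition into at most $N(n,d)$ connected real analytic submanifolds such that $V$ is analytic on each open one and $\supp\Delta V$ is a union of some of them.}

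\pt{4.3. Proof of Theorem 2.}
We may assume that $P$ has no multiple factors. Let $\Sigma$ be the set of zeros of its leading coefficient and its discriminant with respect to $y$. The cardinality of $\Sigma$ is bounded in terms of $d$. Put
\[
V(z)=\int\log|z-\zeta|\,d\mu(\zeta),
\]
so that $\Delta V=2\pi\mu$ and $2\,\partial V/\partial z=\hat\mu$. Theorem 4.1 applies with $\Omega=\C$ and $\Lambda=\{(z,w):P(z,\bar w)=0\}$. Hence $\supp\mu$ is a union of analytic cells whose number is bounded in terms of $d$.

Outside $\Sigma$ the roots of $P(z,\cdot)$ are locally holomorphic, so Theorem 1 shows that none of these cells is open. They are therefore points and arcs. Subdivide the arcs at the points of $\Sigma$ and at the end-points of the other arcs. This keeps their number bounded, and now $\supp\mu$ coincides with each arc $\gamma$ near every point of $\gamma$.

On the two sides of $\gamma$, the function $\hat\mu$ agrees with roots $\alpha_+$ and $\alpha_-$, which continue analytically along $\gamma$. Formula (4) gives the stated density. In particular $\alpha_+\ne\alpha_-$, since $\gamma\subset\supp\mu$. The continuity of $V$ outside $\Sigma$ shows that $\operatorname{Re}\int(\alpha_+-\alpha_-)\,dz$ is constant along $\gamma$.

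It remains to examine an end-point $z_0$ of $\gamma$, which exists because $\gamma$ is bounded and definable. Choose $M$ so that all the roots become meromorphic at $\zeta=0$ when $z=z_0+\zeta^M$, and lift the end of $\gamma$ to the $\zeta$-plane. Along the lift,
\[
(\alpha_+-\alpha_-)\,dz=\omega(\zeta)\,d\zeta
\]
with $\omega\not\equiv0$ meromorphic. Since $\mu$ is finite, $|\omega|$ is integrable along a curve tending to $0$. So $\omega$ has no pole at $0$, and it has a holomorphic primitive $A$ with $A(0)=0$. The lift lies in $\{\operatorname{Re}A=0\}$, which near $0$ is a finite union of analytic half-arcs. Thus the end of $\gamma$ is the image of one of them under $\zeta\mapsto z_0+\zeta^M$.

We conclude that $\supp\mu$ is subanalytic of dimension at most one. Such a set is semianalytic \cite[Theorem 6.1]{BM}.\epf

\head{5. Balanced Equations: Proof of Theorem 3}

\noindent
As in \cite{BR,BBS}, the measure will be a limit of the zero distributions of polynomial solutions of differential equations, and as in \cite{BBS} we study these through a Riccati equation at infinity. Two changes remove the non-degeneracy assumptions. We allow small perturbations of the operator, and we solve the Riccati equation only up to an order proportional to the degree.

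In this section $n$ is the degree of the polynomial and $D=d/dz$. Replacing $P(z,y)$ by $P(z,ty)$, we may assume that $f(z)=1/z+O(z^{-2})$. Put $x=1/z$ and
\[
Q(x,u)=P(1/x,xu)=\sum_{0\le j\le i\le k}a_{ij}x^{i-j}u^i,\qquad\phi(x)=zf(z).
\]
Then $\phi(0)=1$ and $Q(x,\phi(x))=0$. Since $P$ is irreducible, $P_y(z,f(z))\not\equiv0$, so
\[
Q_u(x,\phi(x))=x^qs(x),\qquad s(0)\ne0,
\]
for some $q\ge0$. Adding zero coefficients, we assume $k\ge q$. The polynomial $\chi(u)=Q(0,u)$ is non-zero because $P$ is balanced, and $\chi(1)=0$.

\pt{5.1. The operators.}
Let $\chi_n$ be obtained from $\chi$ by adding $\sqrt{-1}/n$ to each zero other than $1$, keeping the leading coefficient. Put $a^{(n)}_{ij}=a_{ij}$ for $j<i$, and define $a^{(n)}_{ii}$ by
\[
\sum_ia^{(n)}_{ii}\prod_{\nu=0}^{i-1}(u-\nu/n)=\chi_n(u).
\]
Then $a^{(n)}_{ij}=a_{ij}+O(1/n)$. For $\epsilon\in\C^q$ with $|\epsilon|\le1$ set
\[
T=T_{n,\epsilon}=\sum a^{(n)}_{ij}z^j(D/n)^i+\sum_{m=1}^q\epsilon_m(D/n)^m.
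\]

\pt{5.2. Lemma.}
\emph{For large $n$ the equation $TF=0$ has a unique solution $F=\sum_{j=0}^nb_jz^{n-j}$ with $b_0=1$. Its coefficients satisfy $|b_j|\le e^{Cn}$, where $C$ is independent of $n$ and $\epsilon$.}

\pf
The operator maps polynomials to polynomials, and
\[
Tz^l=\chi_n(l/n)z^l+\sum_{m=1}^k\tau_m(l)z^{l-m},
\]
with $\tau_m(l)$ uniformly bounded for $0\le l\le n$. Since $\chi_n(1)=0$, the equation $TF=0$ is equivalent to
\[
\chi_n(1-j/n)\,b_j=-\sum_{m=1}^{\min(j,k)}\tau_m(n-j+m)\,b_{j-m},\qquad1\le j\le n.\tag{5}
\]
Let $r$ be a zero of $\chi$ and $r_n$ the corresponding zero of $\chi_n$. Consider the $n$ distances $|l/n-r_n|$, $0\le l<n$. If $r$ is not real, they are bounded below for large $n$. If $r$ is real, the $m$-th smallest is at least $m/4n$. This is clear for $r=1$, and for $r\ne1$ it follows from $|l/n-r_n|\ge(1+|l-nr|)/2n$. As $n!/(4n)^n\ge(4e)^{-n}$, we obtain
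\[
\prod_{l=0}^{n-1}\min\bigl(1,|\chi_n(l/n)|\bigr)\ge e^{-C_1n}.
\]
Thus (5) determines the $b_j$, and $|b_j|\le\prod_{l<n}\max(1,C_2/|\chi_n(l/n)|)\le e^{Cn}$.\epf

\pt{5.3. The truncated Riccati equation.}
Let $\mathcal A$ be the Banach algebra of power series $h=\sum h_mx^m$ with
\[
\|h\|=\sum|h_m|\rho^m<\infty,
\]
where $0<\rho\le1$ is so small that $\phi,s,1/s\in\mathcal A$. Put $\mathcal A_0=x\mathcal A$. For $u\in\phi+\mathcal A_0$ define
\[
W(x)=\int_0^x\frac{1-u(\xi)}{\xi}\,d\xi,\qquad\Psi=z^ne^{nW(x)}.
\]
With $\theta=n^{-1}x\,d/dx$ we have $(zD/n)(h\Psi)=(uh-\theta h)\Psi$. Since $z^iD^i=zD(zD-1)\cdots(zD-i+1)$, it follows that
\[
\frac{T\Psi}{\Psi}=\sum a^{(n)}_{ij}x^{i-j}G_i+\sum_{m=1}^q\epsilon_mx^mG_m,\qquad
G_i=\Bigl[\prod_{\nu=0}^{i-1}(u-\theta-\nu/n)\Bigr]1.\tag{6}
\]
Here $u$ acts by multiplication. The constant term of (6) is $\chi_n(1)=0$.

\pt{5.4. Lemma.}
\emph{There is $\delta>0$ such that for all large $n$ one can choose $u_n\in\phi+\mathcal A_0$ and $\epsilon^{(n)}\in\C^q$ for which {\rm(6)} is divisible by $x^{J+1}$, where $J=\lfloor\delta n\rfloor$. Moreover, $\|u_n-\phi\|\to0$ and $\epsilon^{(n)}\to0$.}

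\pf
Put $\theta_Jh=\sum_{m\le J}(m/n)h_mx^m$. This operator on $\mathcal A$ has norm at most $\delta$. By dominated convergence, $\theta_Jh\to0$ as $n\to\infty$ for each fixed $h$. Replacing $\theta$ by $\theta_J$ does not change (6) modulo $x^{J+1}$. With $u=\phi+v$, the modified expression is a polynomial map
\[
\Phi_n:\mathcal A_0\times\C^q\to\mathcal A_0,
\]
and it suffices to find zeros of $\Phi_n$ that tend to the origin. We compare it with
\[
\Phi(v,\epsilon)=Q(x,\phi+v)+\sum_{m=1}^q\epsilon_mx^m(\phi+v)^m.
\]
On the unit ball the derivative of $\Phi_n-\Phi$ has norm $O(\delta+1/n)$. For fixed $\delta$, we also have $\Phi_n(0,0)\to\Phi(0,0)=0$.

The derivative of $\Phi$ at the origin is
\[
A(v,\epsilon)=x^qs\,v+\sum_{m=1}^q\epsilon_m(x\phi)^m.
\]
This is an isomorphism onto $\mathcal A_0$. Indeed, the coefficients of $x,\ldots,x^q$ in the image determine $\epsilon$ through a triangular system, and the remainder, which lies in $x^{q+1}\mathcal A$, determines $v$.

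Choose $\delta$ and a radius $\eta$ so small that, for large $n$, the map $\mathrm{id}-A^{-1}\Phi_n$ has Lipschitz constant at most $1/2$ on the closed ball of radius $\eta$. For large $n$ it maps this ball into itself. Its fixed point is a zero of $\Phi_n$ of norm at most $2\|A^{-1}\Phi_n(0,0)\|$, which tends to $0$.\epf

\pt{5.5. Location of the zeros.}
Let $F_n$ be the polynomial of Lemma 5.2 for $\epsilon=\epsilon^{(n)}$, and let $W_n$ correspond to $u_n$. By Lemma 5.4, the Taylor coefficients $\beta_j$ of $e^{nW_n}$ satisfy (5) for $j\le J$, and $\beta_0=1$. Hence $\beta_j=b_j$ for $j\le J$.

The $W_n$ are uniformly bounded for $|x|\le\rho$. After increasing $C$, we therefore have $|e^{-nW_n}|\le e^{Cn}$ in this disk and $|\beta_j|\le e^{Cn}\rho^{-j}$. For $|x|\le r\le\rho/2$ this gives
\[
\bigl|z^{-n}F_n(z)e^{-nW_n(x)}-1\bigr|\le e^{Cn}\sum_{j>J}2e^{Cn}(r/\rho)^j\le4e^{2Cn}(r/\rho)^{\delta n}.
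\]
Fix $r$ so small that the right-hand side tends to $0$. For large $n$ all zeros of $F_n$ then lie in $|z|<1/r$, and
\[
L_n(z):=\frac{F_n'(z)}{nF_n(z)}\longrightarrow x\phi(x)=f(z),\qquad|z|>1/r.
\]

\pt{5.6. Completing the proof of Theorem 3.}
Let $\mu_n$ be the normalized counting measure of the zeros of $F_n$, so that $\hat\mu_n=L_n$. Along a subsequence, $\mu_n$ converges weakly to a compactly supported probability measure $\mu$. Then $L_n\to\hat\mu$ in $L^1_{\mathrm{loc}}$, and $\hat\mu=f$ near infinity.

The disks of radius $n^{-2/3}$ about the zeros have total area at most $\pi n^{-1/3}$. Outside them, for $m\ge1$,
\[
|n^{-m}L_n^{(m)}(z)|\le m!\,n^{-m/3}\int\frac{d\mu_n(\zeta)}{|z-\zeta|}.
\]
The last integral is bounded in $L^1_{\mathrm{loc}}$, so $n^{-m}L_n^{(m)}\to0$ locally in measure. Now
\[
n^{-i}F_n^{(i)}/F_n=(L_n+D/n)^i1
\]
equals $L_n^i$ plus a fixed polynomial in $L_n$ and the $n^{-m}L_n^{(m)}$, each of whose terms contains one of the latter. Hence it tends to $\hat\mu^{\,i}$ locally in measure. The coefficients of $T_{n,\epsilon^{(n)}}$ tend to those of $P$. Dividing $TF_n=0$ by $F_n$ and passing to the limit, we obtain (**).\epf

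\head{6. Further Directions and Open Problems}

\noindent{\bf 6.1. Signed measures.}
It was left open in \cite[\S1]{BS} whether the description of the support extends to signed measures. It does not.

Apply Theorem 3 to $z(y+y^4)=1$, and let $V$ be the potential of the resulting measure. In a disk $B$ far from the origin, one root $\alpha_0=\hat\mu$ is close to $0$, and the other roots $\alpha_1,\alpha_2,\alpha_3$ are close to the cube roots of $-1$. Choose harmonic functions $G_\nu$ in $B$ with $2\,\partial G_\nu/\partial z=\alpha_\nu-\alpha_0$. For $z,w\in B$,
\[
M_w(z):=\max_{1\le\nu\le3}\bigl(G_\nu(z)-G_\nu(w)\bigr)\ge|z-w|/4.
\]
So $\min(0,M_w-r)$ is supported in the closed disk of radius $4r$ about $w$. It is a difference of two Lipschitz subharmonic functions, and its Laplacian is a non-zero signed measure of total variation $O(r)$.

Let $K\subset B$ be compact, nowhere dense and of positive area. Choose disjoint closed disks in $B\setminus K$, with centres $w_m$ and radii $4r_m$, that accumulate at every point of $K$ and satisfy $\sum r_m<\infty$. Then
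\[
V+\sum_m\min(0,M_{w_m}-r_m)
\]
is the potential of a finite signed measure that satisfies (**) and whose support contains $K$. Thus Theorem 2 fails for signed measures, and Theorem 1 fails for differences of subharmonic functions.

\pt{6.2. Analyticity and finiteness.}
Theorem 1 fails for $H_i\in C^\infty$. On $(-1,1)$ take $g(x)=e^{-1/x^2}\sin(1/x)$ and
\[
H_1=Cx^2,\qquad H_2=Cx^2+\int_0^xg,\qquad V=Cx^2+\int_0^x\max(g,0).
\]
For large $C$ the function $V$ is convex and satisfies (*), but it needs infinitely many constants near $0$. The theorem also fails for countably many linear $H_i$, as a primitive of the Cantor function shows.

\pt{6.3. Effective bounds.}
Our argument gives no explicit value for $N(d)$. It would be interesting to know the true growth of the largest possible number of arcs, and in particular whether it is polynomial in $d$.

\pt{6.4. Trees.}
The equation $z(y+c_2y^2+\cdots+c_ky^k)=1$ is irreducible and balanced. By Theorems 2 and 3, for every choice of the coefficients it is satisfied by the Cauchy transform of a probability measure supported on finitely many arcs and points. The conjecture in \cite[\S5.1]{BBB} asks for more: the measure should be carried by a tree, and this tree should be unique. We have not settled either of these two assertions.

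\end{document}
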